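# Sampling Rerandomized $2^K$ Factorial Designs in Polynomial Time under Any Convex Balance Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract**

Rerandomization improves a factorial experiment by discarding allocations with unbalanced covariates. For a fixed proportional gain in balance, its cost is exponential in $d$, the number of covariates times the number of effects being balanced. We show that a pair-switching Markov chain samples the rerandomized design on $n$ units in $O(n^2\log n)$ steps under any convex balance criterion. The result holds for any number of factors and replicates, and it allows $d$ up to about $n^{1/4}$ when leverages are comparable and the criterion has moderate stringency. A restriction of this kind is necessary, because sampling is NP-hard beyond $n^{1/3}$. For the pooled Mahalanobis criterion the polynomial range extends to $n/\log^2 n$, even in unreplicated designs. A weighted version of that design obeys the classical variance-reduction formula, up to a factor near one, as a finite-sample upper bound. No distribution is assumed for covariates or outcomes.

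## 1. Introduction

A balanced $2^K$ factorial experiment crosses $K$ two-level factors and gives each treatment combination to $r$ of its $n=r2^K$ units. When the units are schools or patients, complete randomization tends to leave some covariate unbalanced for some effect. Branson, Dasgupta and Rubin (2016) proposed repeating the randomization until every effect of interest passes a balance test. Their motivating study had five factors and 50 covariates. Their illustration used nine covariates and 15 of the 31 effects, and was calibrated to reject 999 allocations in 1,000. Can an experimenter who wants strict balance on many covariates and many effects draw from such a design at all?

Finding one balanced allocation is not enough. The design is the *uniform* distribution on acceptable allocations. Its sampling theory refers to that distribution (Morgan and Rubin 2012; Li, Ding and Rubin 2020; Wang and Li 2022), and a randomization test needs many draws from it.

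Existing remedies either change the design or lack a polynomial time bound. The pair-switching searches of Krieger, Azriel and Kapelner (2019) and Zhu and Liu (2023) need not be uniform. Harshaw et al. (2024) point to the exponential cost of rerandomization and replace it by the Gram–Schmidt Walk. The closest work is by Lu, Zhang and Zhu (2026). For two arms, they follow a Metropolis pair-switching chain with a rejection step that restores uniformity, and their guarantee is a limit as the chain length grows. Our algorithms use the same two-step plan.

We prove polynomial running times for arbitrary convex criteria and arbitrary $K$. This is a discrete counterpart of sampling from a convex body (Dyer, Frieze and Kannan 1991), with permutations in place of points. We also prove that general convex criteria become intractable far earlier than the Mahalanobis criterion does.

The main tool is a spectral gap for log-concave weights on permutations. It rests on the Bochner method of Boudou et al. (2006) and the reduction to triples in Caputo (2008). Wang (2026) applies the Bochner method to dense Ising models, and Guo, Spielman and Zhang (2026) use a rapidly mixing Ising model for vector balancing. Those models have pairwise interactions on a product space. Here the group sizes are fixed, there may be as many arms as units, and the weight is not quadratic.

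Section 2 reviews the balance criteria and Section 3 fixes notation. Section 4 gives the algorithms and Section 5 their properties. Section 6 returns to the education example. Proofs are in the Appendix.

## 2. Review of Rerandomization

Let $F$ be a set of $m$ factorial effects. For $f\in F$, let $M_f$ be the squared Mahalanobis distance between the covariate means at the high and low levels of $f$. Criteria in use include:

1. Separate thresholds, $M_f\le a_f$ for all $f\in F$ (Branson et al. 2016).
2. A pooled threshold, $M=\sum_{f\in F}M_f\le a$, or one such threshold for each tier of effects or covariates (Morgan and Rubin 2012, 2015; Li, Ding and Rubin 2020).
3. Bounds on individual standardized mean differences.

Each requires the array of mean differences to lie in a convex set, and so does any combination of them.

With $p$ covariates, put $d=pm$. Under the usual chi-squared approximation, thresholds $a_f=vp$ with fixed $v<1$ are met with probability exponentially small in $d$.

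## 3. Notation for $2^K$ Designs under the Potential Outcomes Framework

List each treatment combination $r$ times, giving $n$ *slots*. Let $g_j\in\{\pm1\}^m$ hold the levels of the effects in $F$ at slot $j$. An allocation is a permutation $\sigma$ sending unit $i$ to slot $\sigma(i)$. A subscript $0$ on $\mathbb E$, var or cov refers to complete randomization.

With fixed potential outcomes $Y_i(j)$, the standard estimator is
$$\hat\theta_f=\frac2n\sum_iY_i(\sigma(i))\,g_{\sigma(i),f},$$
and the estimand is $\bar\theta_f=\mathbb E_0\hat\theta_f$. We call any statistic of the form $\sum_iy_{i\sigma(i)}$ *linear*.

Let $\tilde x_i\in\mathbb R^p$ be the covariates, standardized to have mean zero and sample covariance $I$. Define the $p\times m$ matrices
$$w_{ij}=n^{-1/2}\,\tilde x_ig_j^{\top},\qquad T(\sigma)=\sum_iw_{i\sigma(i)} .$$
Column $f$ of $T$ satisfies $|T_f|^2=M_f$, so $|T|^2=M$. We identify $p\times m$ matrices with $\mathbb R^d$. Then
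$$\sum_iw_{ij}=\sum_jw_{ij}=0,\qquad \sum_{i,j}w_{ij}w_{ij}^\top=(n-1)I_d. \tag{1}$$

The covariates enter our conditions only through
$$\eta=\max_{i,j}|w_{ij}|^2,\qquad d/(2n)\le\eta\le mh,$$
where $h=\max_i|\tilde x_i|^2/(n-1)$ is the largest leverage. Leverages are *comparable* if $h=O(p/n)$. In that case $\eta$ has order $d/n$.

A *convex criterion* accepts $\sigma$ when $T(\sigma)\in\mathcal A$, where $\mathcal A$ is closed and convex with $0$ in its interior. Let $N(x)=\inf\{t>0:x\in t\mathcal A\}$, and let $\xi$ be standard normal in $\mathbb R^d$. The *stringency* of the criterion is
$$\ell=\max\big[1,\ \mathbb E\max\{N(\xi),N(-\xi)\}\big].$$
It measures the factor by which a typical allocation misses the criterion. Separate thresholds $a_f\ge vp$, with $v\le1$, have $\ell\le v^{-1/2}\{1+(2\log m/p)^{1/2}\}$.

Throughout, $c$, $C$, $C_0$ and $C_1$ are positive absolute constants, and $c$ and $C$ may change from line to line. The accuracy $\delta\le1/2$ is measured in total variation, and $L=\log(n/\delta)$.

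## 4. The Assignment Mechanism and the Sampling Algorithms

A *switch step* for an energy $E(\sigma)$ does nothing with probability $1/2$. Otherwise it exchanges the slots of two units chosen uniformly at random. It keeps the new allocation $\sigma'$ with probability $\min\{1,e^{E(\sigma)-E(\sigma')}\}$. A step costs $O(d)$ real arithmetic operations and one evaluation of the energy.

**Algorithm 1** (any convex criterion).

1. Start from any allocation.
2. Take $\lceil Cn\{n\log n+\log(1/\delta)\}\rceil$ switch steps with energy $C_1d\,\{N(T)-1\}_+$.
3. Stop if $T\in\mathcal A$. Otherwise repeat Step 2.

Given weights $0\le\beta_f\le\beta$ with $\beta\ge1$, define the *weighted design*
$$\mu(\sigma)\propto\exp\Big(-\tfrac12\sum_{f\in F}\beta_fM_f\Big).$$

**Algorithm 2** (weighted design).

1. Draw a complete randomization, and put $j_*=\lceil C\beta dL^2\rceil$.
2. For $j=1,\dots,j_*$, take $\lceil CnL\rceil$ switch steps with energy $(j/j_*)\sum_f\beta_fM_f/2$.

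For a pooled threshold we assume $a\le2d$. Above that level, Markov's inequality shows that ordinary rerandomization accepts at least half its draws. Put $v=\min(1,a/d)$.

**Algorithm 3** (pooled threshold).

1. Draw $\beta'$ uniformly from $[0,5/v]$.
2. Run Algorithm 2 with all weights equal to $\beta'$, with $\beta=5/v$, and with accuracy $\delta/n^3$.
3. Accept with probability $\mathbf 1\{M\le a\}\,e^{\beta'(M-a)/2}$. Otherwise return to Step 1.

## 5. Running-Time and Precision Properties

**Theorem 1**: Let $K\ge1$ and $r\ge1$ be arbitrary, and let $\mathcal A$ be any convex criterion with
$$d^3\ell^4\,\eta\,\log^2n\le c. \tag{2}$$
Then acceptable allocations exist. Algorithm 1 returns an acceptable allocation whose distribution is within $\delta$ of uniform on them. The expected number of switch steps is $O\{n^2\log n+n\log(1/\delta)\}$.

With comparable leverages and bounded stringency, (2) allows $d$ of order $n^{1/4}/\sqrt{\log n}$. In particular, Theorem 1 covers the procedure of Branson et al. (2016) with its thresholds unchanged. The proof uses only (1), the product form of $w_{ij}$, and $|g_j|^2=m$. It therefore also covers fractional designs in which the contrasts in $F$ are balanced and orthogonal.

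The next result shows that $d$ cannot be allowed to approach $n$ for general criteria.

**Theorem 2**: Both statements hold already for $K=1$, where $d=p$, and for covariates with $h\le Cp/n$.

(a) Fix $\kappa>0$. Unless NP = RP, no polynomial-time algorithm samples to accuracy $1/4$ for all convex criteria with $\ell\le C\sqrt{\log n}$ and $d\le n^{1/3+\kappa}$, even when acceptable allocations are known to exist.

(b) Fix $\alpha\in(0,1]$. For $d$ of order $n^\alpha$, it is NP-hard to decide whether any allocation has $M\le cd^2/n$.

Quadratic criteria escape the barrier in (a). The next three theorems hold for all $K$ and $r$, including unreplicated designs with $n=2^K$.

**Theorem 3**: If $\beta\sqrt\eta\,L\le c$, then Algorithm 2 samples $\mu$ to accuracy $\delta$ in $O(\beta ndL^3)$ switch steps.

**Theorem 4**: Under $\mu$, every $\hat\theta_f$ is unbiased. If $\beta\sqrt\eta\log n\le c$, then every linear statistic $Y$ satisfies
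$$\operatorname{var}_\mu(Y)\le\big(1+C\beta\sqrt\eta\log n\big)\Big\{\operatorname{var}_0(Y)-\sum_{f\in F}\frac{\beta_f}{1+\beta_f}\,|\operatorname{cov}_0(T_f,Y)|^2\Big\}.$$

With all weights equal to $\beta$, the expression in braces is $\{1-(1-v)R^2\}\operatorname{var}_0(Y)$. Here $v=1/(1+\beta)$, and $R^2$ is the squared multiple correlation of $Y$ with $T$. This is the form of Theorem 4 of Branson et al. (2016), obtained without normality or additive effects.

**Theorem 5**: If $v\ge C\sqrt\eta\,L$, then Algorithm 3 samples the uniform distribution on $\{M\le a\}$ to accuracy $\delta$. The expected number of switch steps is $O(n^2d^2L^3/v)$.

With comparable leverages and fixed $\delta$, Theorem 5 permits $v\to0$ whenever $d=o(n/\log^2n)$. By Theorem 2(b), this range of $d$ is optimal up to the logarithmic factor.

Separate thresholds can be used in the same range if they may be random. The device is slice sampling (Neal 2003).

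**Corollary 1**: Let all $\beta_f>0$ and draw $\sigma$ from $\mu$. Put $A_f=M_f+2E_f/\beta_f$, where the $E_f$ are independent standard exponentials. Given the $A_f$, the allocation is uniform on $\{M_f\le A_f\text{ for all }f\}$. Under the condition of Theorem 4,
$$\mathbb EA_f\le(1+C\beta\sqrt\eta\log n)\frac{p}{1+\beta_f}+\frac2{\beta_f}.$$

Indeed, the joint density of $(\sigma,A)$ is proportional to $\prod_fe^{-\beta_fA_f/2}\mathbf 1\{M_f\le A_f\}$. The bound is Theorem 4 applied to the entries of $T$, which have mean zero.

All the positive results rest on one inequality. Let $b$ range over unordered pairs of units, and let $\sigma^b$ be $\sigma$ with the slots of that pair exchanged. Write $\nabla_b\varphi=\varphi(\sigma^b)-\varphi(\sigma)$ and $\Delta_b=\nabla_bT$.

**Lemma 1**: Let $U:\mathbb R^d\to\mathbb R$ be convex and let $\beta\ge1$. Define
$$e^{-V(x)}=\mathbb E\,e^{-U(x+\xi/\sqrt\beta)},\qquad\pi(\sigma)\propto e^{-V(T(\sigma))},\qquad c_b=\{\pi(\sigma^b)/\pi(\sigma)\}^{1/2}.$$
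Suppose that $\beta^3\eta^2\le c$ and $\eta\log n\le c$. Suppose also that $|U(x+\Delta)-U(x)|\le\varepsilon\le c$ for every $x$ and every possible value $\Delta$ of a $\Delta_b$. Then every function $\varphi$ satisfies
$$\operatorname{var}_\pi(\varphi)\le n^{-1}\,\mathbb E_\pi\Gamma(\varphi),\qquad\text{where }\ \Gamma(\varphi)=\sum_bc_b(\nabla_b\varphi)^2 .$$
In particular, the switch chain for $\pi$ has spectral gap at least $c/n$.

## 6. The $2^5$ Education Example

The illustration in Branson et al. (2016) has $n=1376$, $p=9$ and $m=15$. Suppose we require each $M_f$ to be at most half its mean, so that $a_f=4.5$. The chi-squared approximation gives an acceptance probability of $0.1245^{15}\approx3\times10^{-14}$, which rules out repeated randomization.

Algorithm 1 instead uses $N(T)=\max_f(M_f/4.5)^{1/2}$. Tiers of effects, or limits on single covariates, only add terms to this maximum. Since the energy vanishes on the acceptance set, the stationary distribution is exactly uniform there for any value of $C_1$. A randomization test based on $B$ independent runs, in addition to the run that produced the experiment, exceeds its nominal level by at most $(B+1)\delta$.

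This example shows how the algorithm is set up. Our constants are not tuned, condition (2) does not hold at this sample size, and we report no simulation.

## 7. Conclusion

Rerandomized factorial designs can be sampled in polynomial time under any convex criterion satisfying (2), however many treatment combinations there are. With a pooled or weighted Mahalanobis criterion, the number of balanced quantities can be nearly as large as the number of units.

Two gaps remain, both stated for comparable leverages. For general convex criteria, the largest tractable $d$ lies between $n^{1/4}$ and $n^{1/3}$, up to factors $n^{o(1)}$. For the pooled criterion, the smallest tractable $a/d$ lies between orders $d/n$ and $\sqrt{d/n}\,\log n$. Fixed separate thresholds are covered only in the range of Theorem 1.

## 8. Appendix

The constant $c$ in each hypothesis is chosen last. Since $\eta\ge d/(2n)$, the hypotheses force $n$ to be large and $d\le n$.

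*Preliminaries*

Put $S(\sigma)=\sum_iw_{i\sigma(i)}w_{i\sigma(i)}^\top$ and $\Lambda=2n(1+\|S\|)$, where $\|\cdot\|$ is the operator norm. For $b=\{i,j\}$,
$$\Delta_b=w_{i\sigma(j)}+w_{j\sigma(i)}-w_{i\sigma(i)}-w_{j\sigma(j)}.$$
Hence
$$|\Delta_b|^2\le16\eta,\qquad\sum_b\Delta_b=-nT,\qquad\operatorname{tr}S\le d,\qquad M\le nd .$$

Write $y_{ij}=\langle u,w_{i\sigma(j)}\rangle$. Its row and column sums vanish, so
$$\sum_b\langle u,\Delta_b\rangle^2=\sum_{i,j}y_{ij}^2+\sum_{i,j}y_{ij}y_{ji}+n\sum_iy_{ii}^2+\Big(\sum_iy_{ii}\Big)^2 .$$
Polarization gives
$$\sum_b\langle u,\Delta_b\rangle\langle u',\Delta_b\rangle=(n-1)\langle u,u'\rangle+\operatorname{tr}(uT^\top u'T^\top)+n\langle u,Su'\rangle+\langle u,T\rangle\langle u',T\rangle, \tag{3}$$
and the Cauchy–Schwarz inequality gives
$$\sum_b\langle u,\Delta_b\rangle^2\le\Lambda|u|^2,\qquad\sum_b|\Delta_b|^2\le4nd. \tag{4}$$

Until Lemma 4 is proved, assume the hypotheses of Lemma 1 and take expectations under $\pi$. Note that $\beta\eta$ is small. The function $V$ inherits the bound $\varepsilon$ on increments, which has three consequences:

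- $c_b\in[e^{-\varepsilon/2},e^{\varepsilon/2}]$.
- $\log(1/\min\pi)\le2n\log n$.
- The slots of any one or two units have probabilities within a factor $1\pm C\varepsilon$ of uniform.

The generator $\mathcal L\varphi=\sum_bc_b\nabla_b\varphi$ is reversible for $\pi$, and $-\mathbb E\,\varphi\mathcal L\varphi=\mathbb E\Gamma(\varphi)/2$.

Let $\mathbb E_x$ refer to the density proportional to $\exp\{-U(y)-\beta|y-x|^2/2\}$. This density and its exponential tilts satisfy
$$\operatorname{var}(\varphi)\le\beta^{-1}\mathbb E|\nabla\varphi|^2 \tag{5}$$
(Brascamp and Lieb 1976). In particular, $0\preceq\nabla^2V=\beta I-\beta^2\operatorname{cov}_x(y)\preceq\beta I$.

At $x=T(\sigma)$, put $e_b=e^{\beta\langle y,\Delta_b\rangle}/\mathbb E_xe^{\beta\langle y,\Delta_b\rangle}$. Define matrices indexed by pairs of units:
$$G_{bb'}=\beta\langle\Delta_b,\Delta_{b'}\rangle,\qquad H_{bb'}=\operatorname{cov}_x(e_b,e_{b'}),$$
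$$J_{bb'}=V(x+\Delta_b+\Delta_{b'})-V(x+\Delta_b)-V(x+\Delta_{b'})+V(x),$$
$$k_{bb'}=1-e^{-J_{bb'}/4}\big(1-J_{bb'}^2/32-G_{bb'}^2/4\big).$$

**Lemma 2**: The entries of $G$, $H$ and $J$ are $O(\beta\eta)$, and their rows have squared norm $O(\beta^2\eta\Lambda)$. Moreover, $\|H\|\le C\beta\Lambda$ and $k\succeq-C\beta^3\eta^2\Lambda\,I$.

*Proof of Lemma 2*

Completing the square gives $J_{bb'}=G_{bb'}-\log(1+H_{bb'})$. By (5), the log moment generating function of $y$ has Hessian between $0$ and $I/\beta$. Thus $|\log(1+H_{bb'})|\le16\beta\eta$, which bounds the entries. The row bound for $G$ follows from (4).

For any real vector $z$, apply (5) twice:
$$z^\top Hz\le\beta\,\mathbb E_x\Big|\sum_bz_be_b\Delta_b\Big|^2\le z^\top Gz+\beta^2\,\mathbb E_x\Big\|\sum_bz_be_b\Delta_b\Delta_b^\top\Big\|_{\rm Frob}^2 .$$
With $\circ$ denoting entrywise products, this says
$$H\preceq G+G\circ G+H\circ G\circ G. \tag{6}$$
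The norm of a symmetric matrix is at most its largest absolute row sum. So (4) and (6) give $\|H\|\le C\beta\Lambda$. Then $(H^2)_{bb}\le\|H\|H_{bb}\le C\beta^2\eta\Lambda$, and the row bound for $J$ follows.

A Taylor expansion gives
$$4k=(G+G\circ G+H\circ G\circ G-H)+\tfrac12H\circ H+R,\qquad|R_{bb'}|\le C\beta\eta\,(G_{bb'}^2+H_{bb'}^2).$$
The first term is positive semidefinite by (6), and the second by Schur's product theorem. The absolute row sums of $R$ are $O(\beta^3\eta^2\Lambda)$. $\square$

The term $J^2/32$ in $k$ cancels the second-order error. A hyperbolic tangent plays this role in the Ising criterion of Guo and Zhang that is reported by Wang (2026).

**Lemma 3**: Put $s=1/(8\eta)$. If $\mathcal L\varphi=-\rho\varphi$ with $0\le\rho\le n$ and $\mathbb E\varphi^2=1$, then
$$\mathbb E\big[\varphi^2e^{s\|S\|}\big]\le8d\,e^{16s}.$$
Taking $\varphi=1$ shows that $\|\Lambda\|_q\le Cn$ for $1\le q\le s$, where $\|\cdot\|_q$ is the $L^q(\pi)$ norm.

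*Proof of Lemma 3*

We use the trace exponential $\Phi=\operatorname{tr}e^{sS}$, as in Ahlswede and Winter (2002). Write $\nabla_bS=P_b-Q_b$, where $P_b$ collects the two outer products added and $Q_b$ the two removed. Both have norm at most $2\eta$. Also $\sum_bP_b\preceq(n-1)I$ and $\sum_bQ_b=(n-1)S$.

The matrix $X=s(P_b-Q_b)$ has $\|X\|\le1/4$ and $X^2\preceq s(P_b+Q_b)/2$. Therefore
$$e^X-I\preceq X+X^2\preceq s(3P_b-Q_b)/2 .$$
By the Golden–Thompson inequality, $\operatorname{tr}e^{A+X}\le\operatorname{tr}(e^Ae^X)$. Since $c_b\in[1/2,2]$, we obtain
$$\mathcal L\Phi\le s(n-1)\operatorname{tr}\{e^{sS}(3I-S/4)\}\le s(n-1)\,(-\Phi+4de^{16s}).$$
The last step treats eigenvalues of $S$ above and below 16 separately.

Now $\mathcal L(\varphi^2)\ge-2\rho\varphi^2$, so reversibility gives $\mathbb E[\varphi^2\mathcal L\Phi]\ge-2\rho\,\mathbb E[\varphi^2\Phi]$. As $s(n-1)\ge4\rho$, it follows that $\mathbb E[\varphi^2\Phi]\le8de^{16s}$. The moment bound follows because $s\ge\log n$. $\square$

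*Proof of Lemma 1*

For any $\varphi$, put $z_b=c_b\nabla_b\varphi$. Then $\mathbb E(\mathcal L\varphi)^2=\sum_{b,b'}\mathbb Ez_bz_{b'}$. The terms with $b=b'$ are nonnegative.

*Disjoint pairs.* Suppose $b\cap b'=\emptyset$, and consider the four allocations generated by these two exchanges. The product $\pi c_bc_{b'}e^{-J_{bb'}/4}$ equals the geometric mean of their four probabilities. The values $J_{bb'}^2$ and $G_{bb'}^2$ are also the same at all four. Hence $\pi c_bc_{b'}(1-k_{bb'})$ is constant and nonnegative on them. The sum of $\nabla_b\varphi\,\nabla_{b'}\varphi$ over the four allocations is $(\nabla_b\nabla_{b'}\varphi)^2\ge0$. Therefore
$$\mathbb Ez_bz_{b'}\ge\mathbb E\,k_{bb'}z_bz_{b'}.$$

*Overlapping pairs.* Distinct overlapping pairs determine a triple of units. Consider the six allocations obtained by permuting the slots of that triple. With counting measure, the operator $-\sum_b\nabla_b$, summed over the three pairs in the triple, has eigenvalues $0$, $3$ and $6$. Its square thus dominates three times itself. Summing over the six allocations, this reads
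$$\sum_\sigma\sum_{b\ne b'}\nabla_b\varphi\,\nabla_{b'}\varphi\ge\frac12\sum_\sigma\sum_b(\nabla_b\varphi)^2 .$$
On these allocations, the weights $\pi c_bc_{b'}$ and $\pi c_b$ are all within a factor $1\pm C\varepsilon$ of one constant. Each pair lies in $n-2$ triples. Combining the two cases gives
$$\mathbb E(\mathcal L\varphi)^2\ge(1-C\varepsilon)\frac{n-2}2\,\mathbb E\Gamma(\varphi)+\mathbb E\sum_{b\cap b'=\emptyset}k_{bb'}z_bz_{b'}. \tag{7}$$

Each row of $k$ has at most $2n$ entries with $b\cap b'\neq\emptyset$, each of size $O(\beta\eta)$. By Lemma 2, the last term of (7) is at least $-C(\beta^3\eta^2+\beta\eta)\,\mathbb E[\Lambda\Gamma(\varphi)]$.

*The gap.* Let $\rho$ be the spectral gap of $-\mathcal L$, and suppose $\rho\le n/2$. Take a corresponding eigenfunction with $\mathbb E\varphi^2=1$, so that $\mathbb E\Gamma(\varphi)=2\rho$.

On $\{\|S\|\le18\}$ we have $\Lambda\le38n$. Elsewhere $\Lambda\le4n^2$, and one exchange moves $\|S\|$ by less than 1. Reversibility and Lemma 3 therefore give
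$$\mathbb E\big[\Lambda\Gamma(\varphi);\ \|S\|>18\big]\le Cn^4\,\mathbb E\big[\varphi^2;\ \|S\|>17\big]\le Cn^5e^{-1/(8\eta)}\le1 .$$
Thus (7) yields $\rho^2\ge\frac34n\rho-1$. This excludes $\rho\in[1,n/2]$.

The same conclusion holds with $tU$ in place of $U$, for every $t\in[0,1]$. The gap is continuous in $t$. At $t=0$ the chain is the random transposition walk, whose gap is $n$ (Diaconis and Shahshahani 1981). So $\rho>n/2$ at $t=1$, which is the stated inequality.

Finally, a switch step moves from $\sigma$ to $\sigma^b$ with probability at least $c\,c_b/n^2$. This gives the bound for the switch chain. $\square$

The next lemma is the standard passage from a spectral gap to moments (compare Aida and Stroock 1994).

**Lemma 4**: For $q\ge2$, we have $\|\varphi-\mathbb E\varphi\|_q\le Cq\,\|\Gamma(\varphi)/n\|_{q/2}^{1/2}$. Consequently, for $2\le q\le1/(8\eta)$,
$$\|\langle u,T-\mathbb ET\rangle\|_q\le Cq|u|,\qquad\big\|\,|T-\mathbb ET|\,\big\|_q\le Cq\sqrt d. \tag{8}$$

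*Proof of Lemma 4*

Subtract a median from $\varphi$ and put $\chi=\varphi_+^{q/2}$. Since $\chi$ vanishes with probability at least $1/2$, we have $\mathbb E\chi^2\le2\operatorname{var}\chi$. By reversibility, $\mathbb E\Gamma(\chi)$ is twice the contribution of the moves that decrease $\chi$. Hence
$$\mathbb E\Gamma(\chi)\le(q^2/2)\,\mathbb E[\varphi_+^{q-2}\Gamma(\varphi)].$$
Lemma 1 and Hölder's inequality give $\|\varphi_+\|_q^2\le q^2\|\Gamma(\varphi)/n\|_{q/2}$. The negative part is treated in the same way. The first bound in (8) now follows from (4) and Lemma 3, and the second by summing over coordinates. $\square$

*Proof of Theorem 1*

*Step 1: smoothing the criterion.* Put
$$\lambda=C_1d,\qquad\beta=\lambda^2\ell^2,\qquad U=(\lambda N-\lambda+8)_+,$$
with $C_1\ge8$. The seminorm $\bar N(x)=\max\{N(x),N(-x)\}$ bounds the increments of $N$. By Jensen's inequality, $\bar N(x)\le\sqrt{\pi/2}\,|x|\,\mathbb E\bar N(\xi)\le2\ell|x|$. Thus $U$ and $V$ are $2\sqrt\beta$-Lipschitz.

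Condition (2) makes $\beta^3\eta^2$ and $\beta\eta\log^2n$ as small as we wish, and it gives $\beta\sqrt\eta\log n\le\sqrt d$. Lemma 1 therefore applies, with $\varepsilon=8\sqrt{\beta\eta}$.

We have $\mathbb E\bar N(\xi)/\ell\le1$, and Gaussian concentration gives $\mathbb Ee^{\bar N(\xi)/\ell}\le e^3$. Hence
$$U-3\le V\le U+1. \tag{9}$$

Convexity gives $\langle\nabla V(x),x\rangle\ge V(x)-V(0)\ge-4$ for all $x$. Now suppose $N(x)\ge1$, and put $t=8/\lambda$. Then $U(x)-U((1-t)x)=8N(x)\ge8$. Convexity and (9) give
$$\langle\nabla V(x),x\rangle\ge\frac{V(x)-V((1-t)x)}t\ge\frac\lambda2 .$$
Writing $\psi=\nabla V(T)$, we conclude that
$$\pi(T\notin\mathcal A)\le\frac2\lambda\big(\mathbb E\langle\psi,T\rangle+4\big). \tag{10}$$

*Step 2: a bound on $\mathbb E\langle\psi,T\rangle$.* We show that $\mathbb E\langle\psi,T\rangle\le Cd$, with $C$ independent of $C_1$. Put
$$\tau^2=\mathbb EM,\qquad y_b=\nabla_b(V\circ T),\qquad r_b=y_b-\langle\psi,\Delta_b\rangle\in[0,8\beta\eta],\qquad D=\sum_b(r_b+y_b^2).$$

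Stationarity gives $\mathbb E\sum_be^{-y_b/2}y_b=0$, so $\mathbb E\sum_by_b\le\mathbb E\sum_by_b^2$. Also $\sum_br_b=\sum_by_b+n\langle\psi,T\rangle$, and (4) gives $\sum_by_b^2\le8\beta\Lambda+16\beta\eta\sum_br_b$. Together these yield
$$\mathbb ED\le Cn(\beta+\sqrt\beta\,\tau).$$
By (8), $|T|\le\tau+C\sqrt d\log n$ except with probability $n^{-10}$. Always $|T|\le n$ and $D\le n^2$. The consequences of (2) listed in Step 1 then give
$$\sqrt\eta\,\mathbb E[|T|D]\le c'n\tau^2+Cn(\tau\sqrt d+d),$$
where $c'$ can be made as small as we wish.

Next use $\mathbb E\mathcal LM=0$. We have
$$\nabla_bM=2\langle T,\Delta_b\rangle+|\Delta_b|^2,\qquad c_b=1-\tfrac12\langle\psi,\Delta_b\rangle+O(r_b+y_b^2).$$
Since $|\langle T,\Delta_b\rangle|\le4\sqrt\eta|T|$, it follows that
$$\mathbb E\sum_b\langle\psi,\Delta_b\rangle\langle T,\Delta_b\rangle\le-\tfrac32n\tau^2+Cn(\tau\sqrt d+d). \tag{11}$$

We bound the left side from below by (3). The trace term is at least $-|\psi||T|^3\ge-2\sqrt{\beta nd}\,M$, and the last term is at least $-4M$. Their sum is at least $-nM/2$, because $\beta d/n\le2\beta\eta$ is small. Put $S'=S-(1-1/n)I$. Then
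$$\sum_b\langle\psi,\Delta_b\rangle\langle T,\Delta_b\rangle\ge2(n-1)\langle\psi,T\rangle-nM/2-2n\sqrt\beta\,\|S'\|\,|T|. \tag{12}$$

Each unit's slot is nearly uniform, so (1) gives $\|\mathbb ES'\|\le C\varepsilon$. Lemma 1, applied entry by entry, gives
$$\mathbb E\|S-\mathbb ES\|_{\rm Frob}^2\le\frac Cn\,\mathbb E\Big(\sum_{i,j}|w_{ij}|^4+n\sum_i|w_{i\sigma(i)}|^4\Big)\le C\eta d .$$
So the last term of (12) has expectation at most $Cn\tau\sqrt{\beta\eta(\beta+d)}\le Cn\tau\sqrt d$ in absolute value. Combining (11) and (12),
$$2(n-1)\,\mathbb E\langle\psi,T\rangle\le-n\tau^2+Cn(\tau\sqrt d+d)\le Cnd .$$
Choose $C_1$ large. Then (10) gives $\pi(T\in\mathcal A)\ge1/2$.

*Step 3: the algorithm.* Its stationary distribution is $\pi'\propto e^{-\lambda(N(T)-1)_+}$. By (9), the ratio $\pi'/\pi$ lies in $[e^{-12},e^{12}]$. Hence $\pi'(T\in\mathcal A)\ge c$.

Variances and the flows $\min\{\pi'(\sigma),\pi'(\sigma^b)\}$ are within constant factors of those for $\pi$. So the switch chain for $\pi'$ has gap at least $c/n$. Since $\log(1/\min\pi')\le Cn\log n$, one pass through Step 2 of Algorithm 1 brings any starting allocation within $c\delta$ of $\pi'$.

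Each pass therefore succeeds with probability bounded below. Since $\pi'$ is constant on the acceptance set, the output is within $\delta$ of uniform. $\square$

*Proof of Theorem 2*

We use the following result of Spielman and Zhang (2022, Section 3), which builds on Guruswami (2004). Consider $k$ four-element sets of $\pm1$ variables, with each variable in at most three sets. For some $\gamma>0$, it is NP-hard to distinguish two cases: some assignment makes every set sum to zero, or every assignment leaves at least $\gamma k$ sums nonzero. Reductions from this problem to vector balancing go back to Charikar, Newman and Nikolov (2011).

Given such an instance, an integer $p\ge k$ and an even $s\ge2$, create three kinds of units:

- One unit per variable. Its covariate is its incidence vector, placed in the first $k$ coordinates.
- For each coordinate $t\le p$, a block of $s^2$ units with covariate $4e_t$ and $s^2$ units with covariate $-4e_t$.
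- Filler units with covariate $0$, as many as all the other units together.

Then $n$ has order $ps^2$. The centered cross-product matrix lies between $32s^2I$ and $(32s^2+12)I$. So $h\le C/s^2\le Cp/n$.

An allocation is a sign vector $z$ with sum zero. Its raw imbalance $Z=\sum_iz_ix_i$ equals $(n\hat\Sigma)^{1/2}T$, where $\hat\Sigma$ is the sample covariance. Each block changes its coordinate of $Z$ by a multiple of 8. So if the sum of set $t$ is nonzero, then $|Z_t|\ge2$.

(b) Take $p=k$. In the first case, splitting every group of identical block units evenly and using the fillers for balance gives $M=0$. In the second case, every allocation has $M\ge c\gamma k/s^2\ge c'd^2/n$. Take $s^2$ of order $k^{1/\alpha-1}$.

(a) Take $s\ge k$ and $p=\lceil Cks\log s\rceil$. Use the criterion
$$\max_{t\le k}|Z_t|+\max_{t>k}|Z_t|\le8s .$$
It has $\ell\le C\sqrt{\log n}$. It can always be met by splitting the groups evenly.

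For the moment let the signs be independent and uniform. For $t>k$, put $\rho_u=P(|Z_t|\le8u)$. Here $Z_t/8$ is a centered binomial with $2s^2$ trials, so $\rho_s\ge1/2$ and $\rho_{s-1}\le(1-c/s)\rho_s$. The probability that $z$ meets the criterion with some $Z_t\neq0$, $t\le k$, is at most $\rho_{s-1}^{\,p-k}$.

Suppose the instance is satisfiable. We claim that the probability that $z$ is balanced, meets the criterion, and has $Z_1=\dots=Z_k=0$ is at least
$$2^{-4k}\,(c/s^2)^k\,\rho_s^{\,p-k}\,c\,n^{-1/2}.$$
To see this, fix a satisfying assignment and split both groups evenly in each of the first $k$ blocks. Condition each remaining block on $|Z_t|\le8s$. These blocks stay independent and symmetric in sign, and the sum of signs in each has second moment at most $4s^2$. So the nonfiller signs sum to $O(\sqrt n)$ with probability at least $1/2$. The fillers then cancel that sum with probability at least $cn^{-1/2}$.

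The ratio of the first probability to the second is at most $\exp\{-c(p-k)/s+Ck\log s\}$. This is below $1/4$ if the constant defining $p$ is large. A uniform acceptable allocation therefore encodes a satisfying assignment with probability at least $4/5$. A sampler with accuracy $1/4$ would give NP = RP.

Finally, $p^3/n$ has order $(k\log s)^2$. Taking $s$ to be a large fixed power of $k$ gives $p\le n^{1/3+\kappa}$. $\square$

A quadratic energy does not have bounded increments, so Lemma 1 does not apply to $\mu$ directly. We compare $\mu$ with a distribution to which it does apply. Let $B$ be the operator that multiplies column $f$ by $\beta_f$.

**Lemma 5**: Suppose $\beta\sqrt\eta L\le c$, and put $\varepsilon=C_0\beta\sqrt\eta L$ and $\delta_*=(\delta/n)^{50}$. There is a $U$ satisfying the hypotheses of Lemma 1, with $2\beta$ in place of $\beta$, for which $\mathbb E_\pi T=0$ and
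$$V\le V_0,\qquad\mathbb E_\pi\big[1-e^{V(T)-V_0(T)}\big]\le\delta_* .$$
Here $V_0(x)$ is $\langle x,Bx\rangle/2$ plus a constant. In particular, $\|\pi-\mu\|_{\rm TV}\le\delta_*$.

*Proof of Lemma 5*

Put $\tilde B=B(I-B/(2\beta))^{-1}\preceq2\beta I$ and $U_0(y)=\langle y,\tilde By\rangle/2$. Smoothing $U_0$ as in Lemma 1, with parameter $2\beta$, gives $V_0$.

Let $\mathcal C=\{u:|\langle u,w_{ij}\rangle|\le\varepsilon/4\text{ for all }i,j\}$. Let $U$ be the supremum of those tangent planes of $U_0$ whose slopes lie in $\mathcal C$. Then $U$ is convex and has increments at most $\varepsilon$. Also $U\le U_0$, with equality where $\tilde By\in\mathcal C$.

Draw $\sigma$ from $\pi$, and then draw $y$ according to $\mathbb E_{T(\sigma)}$. Since $e^{V(x)-V_0(x)}=\mathbb E_xe^{U(y)-U_0(y)}$, it suffices to show that $P(\tilde By\notin\mathcal C)\le\delta_*$.

Reversing the levels of any set of factors permutes the slots and changes the signs of some columns of $T$. These sign changes preserve $\mathcal C$ and $U$. Every column is negated by one of them. Hence $\mathbb ET=\mathbb Ey=0$.

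Fix $u$, and put $\phi(x)=\mathbb E_x\langle y,u\rangle$. Then $\phi(x+\Delta_b)-\phi(x)=\operatorname{cov}_x(\langle y,u\rangle,e_b)$. By (5) and Lemma 2, the squares of these increments sum to at most
$$\|H\|\operatorname{var}_x\langle y,u\rangle\le C\Lambda|u|^2 .$$
Take $q=60L$. Lemmas 3 and 4 give $\|\phi(T)\|_q\le Cq|u|$. Given $\sigma$, the difference $\langle y,u\rangle-\phi(T)$ is subgaussian with variance parameter $|u|^2/(2\beta)$, because (5) holds for all tilts. Thus $\|\langle y,u\rangle\|_q\le Cq|u|$.

Apply this with $u=\tilde Bw_{ij}$, for which $|u|\le2\beta\sqrt\eta$. For large $C_0$, Markov's inequality and a union bound give $P(\tilde By\notin\mathcal C)\le n^2e^{-q}\le\delta_*$.

The total variation bound follows from $\mu\ge\pi\,e^{V(T)-V_0(T)}$. $\square$

By (8) and Lemma 5, except with probability $C\delta_*$ under either $\pi$ or $\mu$,
$$M\le CdL^2\qquad\text{and}\qquad\max_b|\nabla_bM|\le C\sqrt\eta\,L. \tag{13}$$

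*Proof of Theorem 3*

Let $\mu_j$ be the target at stage $j$, and let $\pi_j$ be its comparison distribution from Lemma 5. On the event (13), the choice of $j_*$ gives $\mu_{j-1}\le2\mu_j$. So $\mu_{j-1}$ is within $C\delta_*$ of a distribution that is bounded by $3\pi_j$.

Start the switch chain for $\pi_j$ from that distribution. Its law stays bounded by $3\pi_j$. By Lemma 1, it is within $\delta_*$ of $\pi_j$ after $CnL$ steps.

Couple this chain with the switch chain for $\mu_j$. Dropping the index $j$, for any two allocations we have
$$\Big|\pi(\sigma)\min\Big\{1,\frac{\mu(\sigma')}{\mu(\sigma)}\Big\}-\min\{\pi(\sigma),\pi(\sigma')\}\Big|\le2|\pi(\sigma)-\mu(\sigma)|+|\pi(\sigma')-\mu(\sigma')| .$$
The proposal is symmetric, so the two chains separate with probability at most $C\delta_*$ per step. The total error is therefore at most $Cj_*nL\delta_*\le\delta$. $\square$

*Proof of Theorem 4*

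Reversals of factor levels preserve $\mu$ and act transitively on treatment combinations. Each unit therefore receives each combination with probability $2^{-K}$. This gives unbiasedness.

For the variance, apply Lemma 5 with $\delta=1/2$. We may assume that the array defining $Y$ has zero row and column sums and that $\operatorname{var}_0Y=1$. Then $|Y|\le n$.

Solve $-\mathcal L\varphi=Y-\mathbb E_\pi Y$ by $\varphi=\int_0^\infty e^{t\mathcal L}(Y-\mathbb E_\pi Y)\,dt$. The integrand is at most $2n\min\{1,(\min\pi)^{-1/2}e^{-nt/2}\}$ in absolute value, so $|\varphi|\le n^2$. Put $z_b=c_b\nabla_b\varphi$ and
$$\mathcal D=\mathbb E_\pi\Big[\frac n2|z|^2+\frac14\Big|B^{1/2}\sum_bz_b\Delta_b\Big|^2\Big].$$

Call $\sigma$ *good* if $\|S\|\le18$ and $V_0-V\le n^{-5}$ at every allocation within two exchanges of $\sigma$. By Lemmas 3 and 5, and a union bound over those allocations, $\sigma$ is good except with probability $n^{-40}$.

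At a good $\sigma$, disjoint pairs satisfy
$$k_{bb'}=\tfrac14\langle\Delta_b,B\Delta_{b'}\rangle+O(n^{-5}+J_{bb'}^2+G_{bb'}^2).$$
By Lemma 2, the error terms and the omitted overlapping pairs form a matrix of norm $O(\beta^2\eta n)=O(\varepsilon n)$. At every $\sigma$, the quadratic forms involved are at most $Cn^9$. So (7) gives
$$\operatorname{var}_\pi Y=\mathbb E_\pi(\mathcal L\varphi)^2\ge(1-C\varepsilon)\mathcal D-n^{-20}. \tag{14}$$

For any $\zeta\in\mathbb R^d$, put $Y'=Y-\langle T,B^{1/2}\zeta\rangle$. The Cauchy–Schwarz inequality gives
$$\operatorname{var}_\pi Y=\frac12\mathbb E_\pi\sum_bz_b\nabla_bY\le\mathcal D^{1/2}\Big\{\frac1{2n}\mathbb E_\pi\sum_b(\nabla_bY')^2+|\zeta|^2\Big\}^{1/2}. \tag{15}$$
Each $\nabla_bY'$ depends only on the slots of two units. Also $\sum_b\nabla_bY'=-nY'$. Hence
$$\mathbb E_\pi\sum_b(\nabla_bY')^2\le(1+C\varepsilon)\,\mathbb E_0\sum_b(\nabla_bY')^2=(1+C\varepsilon)\,2n\operatorname{var}_0Y' .$$
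Combining (14) and (15),
$$\operatorname{var}_\pi Y\le(1+C\varepsilon)(\operatorname{var}_0Y'+|\zeta|^2)+n^{-20}.$$

Since $\operatorname{cov}_0T=I$, the minimum of $\operatorname{var}_0Y'+|\zeta|^2$ over $\zeta$ is the expression in braces in the theorem. That expression is at least $1/(1+\beta)\ge1/n$. It therefore absorbs both the term $n^{-20}$ and the error $Cn^2\delta_*$ incurred in passing from $\pi$ to $\mu$. $\square$

*Proof of Theorem 5*

Let $\mu_t$ be the weighted design with all weights equal to $t$. An exact draw from $\mu_t$, if accepted in Step 3, is uniform on $\{M\le a\}$. Its acceptance probability is
$$\alpha(t)=\frac{P_0(M\le a)\,e^{-ta/2}}{\mathbb E_0e^{-tM/2}} .$$

We first find $t_*\le4/v$ with $\alpha(t_*)\ge c/n$. If $P_0(M\le a)\ge1/2$, take $t_*=0$.

Otherwise, Theorem 4 gives $\mathbb E_{\mu_t}M\le2d/(1+t)$ at $t=4/v$, so that $\mu_t(M\le a)\ge1/2$ there. By continuity, $\mu_{t_*}(M\le a)=1/2$ for some $t_*\le4/v$.

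Apply Lemma 1 to $\mathbf 1\{M\le a\}$ under the comparison distribution for $\mu_{t_*}$. With probability at least $c/n$, the allocation is acceptable and has an unacceptable neighbor. By (13), apart from an event of probability $C\delta_*$, such an allocation has
$$a-M\le C\sqrt\eta\,L\le v/4 .$$
It is then accepted with probability at least $e^{-1/2}$. Hence $\alpha(t_*)\ge c/n$.

The denominator of $\alpha(t)$ decreases in $t$. So $\alpha(t)\ge e^{-1/2}\alpha(t_*)$ on $[t_*,t_*+1/a]$, an interval contained in $[0,5/v]$. Since $a\le2vd$, each round accepts with probability at least $c/(nd)$.

By Theorem 3, a round takes $O(ndL^3/v)$ steps and has error at most $\delta/n^3$. Conditioning on acceptance multiplies this error by $O(nd)$, which leaves it below $\delta$. $\square$
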